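\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\kbar}{\overline{k}}

\begin{document}

\title[The Noether Problem for spinor groups]{The Noether Problem for spinor groups via triples of octonions}
\author{Claude}
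\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14E08, 14M20}
\keywords{Noether Problem, rationality, spinor groups, octonions}

\begin{abstract}
Reichstein and Scavia proved that $B\Spin_n$ is stably rational for $n\leq 14$ over every field of characteristic $\neq 2$. We give a short proof which treats all $n\leq 14$ at once and uses only textbook facts about quadratic forms, algebraic groups and octonions.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a linear algebraic group over a field $k$. A representation $W$ of $G$ is \emph{generically free} if the scheme-theoretic stabilizers are trivial on a dense open subset of $W$. The Noether Problem concerns the rationality of the field $k(W)^G$ for such $W$. One says that $BG$ is \emph{stably rational} if $k(W)^G$ becomes purely transcendental over $k$ once finitely many variables are adjoined. The no-name lemma shows that this property is independent of $W$. We refer to~\cite{CTS} for a survey, including the counterexamples among finite groups.

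We are concerned with the split spinor group $\Spin_n$. Kordonski{\u\i}~\cite{Ko} proved stable rationality for $n=7$ and $10$ over $\mathbb C$. The weaker property of retract rationality was established by Colliot-Th\'el\`ene and Sansuc~\cite{CTS} for $n\leq 12$ in characteristic $0$, and by Merkurjev~\cite{Me} for $n\leq 14$ in characteristic $\neq 2$. Reichstein and Scavia~\cite[Theorem 1.1]{RS} then obtained the following result.

\begin{thm}\label{mainthm}
If $\operatorname{char}(k)\neq 2$ and $1\leq n\leq 14$, then $B\Spin_n$ is stably rational over $k$.
\end{thm}

The proof in~\cite{RS} reduces to $n=7,10,11,14$, using a theorem of Merkurjev and the fact that $\Spin_n$ is special for small $n$. These four cases are then treated one at a time. They rely on the descriptions of spinor orbits and stabilizers in~\cite{Ig,SK,Ga} and on a solution of the Noether Problem for $\SL_n\rtimes\bbZ/2\bbZ$. A second proof, due to Schwarz and valid over $\mathbb C$, is given in~\cite[Section 9]{RS}. It makes the same reduction and then takes four representations from the classification of coregular representations in~\cite{Sch1}.

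Our proof uses none of these results. Write
\[ n=7d-c,\qquad d\in\{1,2\},\qquad 0\leq c\leq 6, \]
and view $\Spin_n$ as the stabilizer of $c$ vectors in the natural representation $V$ of $\Spin_{7d}$. We choose these vectors so that each one after the third is a hyperbolic partner of one of the first three. Such partners vary in affine spaces, so only the first three vectors matter. Next, the choice of a general spinor reduces $\Spin_{7d}$ to $G_2^d$, up to a finite cyclic group. Finally, the quotient of $V^3$ by $G_2^d$ is birationally an affine space, and \emph{the entries of the Gram matrix are among its coordinates}. Prescribing some of them leaves an affine space, on which the cyclic group acts linearly, and the theorem follows.

Section~\ref{sect.prelim} recalls some formal properties of quotients. The two computations we need, on triples of octonions and on a general spinor, are carried out in Sections~\ref{sect.g2} and~\ref{sect.spinors}. Their outcomes are essentially known; see Remarks~\ref{rmk.g2} and~\ref{rmk.spinors}. For $n=7$ and $14$, the reduction to $G_2^d$ is also used in~\cite{RS}, and the idea of taking one spinor and three vectors comes from Schwarz's proof there. Our contribution is the observation, in Section~\ref{sect.main}, that prescribing a possibly degenerate Gram matrix yields every other $n$.

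\section{Preliminaries on quotients}\label{sect.prelim}

From now on $\operatorname{char}(k)\neq 2$, and $\kbar$ is an algebraic closure of $k$. Varieties are geometrically integral. Fibers and stabilizers are scheme-theoretic.

Let $G$ be a smooth linear algebraic $k$-group. We call a $G$-variety $X$ \emph{good} if some dense invariant open subvariety of $X$ is a $G$-torsor over a $k$-rational variety $Z$. In this case the action is generically free and $k(X)^G=k(Z)$. Thus $BG$ is stably rational as soon as $G$ has a good linear representation. Replacing $X$ by a dense invariant open subvariety does not affect goodness.

The following facts are standard. Part (c) is a form of the no-name lemma.

\begin{lemma}\label{lem.good}
Let $X$ be a $G$-variety and $H\subset G$ a smooth closed subgroup.

\smallskip
(a) Suppose that the variety $X'$ is the fiber over the base point of an equivariant morphism $X\to G/H$. Then $X$ is good for $G$ if and only if $X'$ is good for $H$.

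\smallskip
(b) Suppose that $H$ is normal and $X\to X'$ is a $G$-equivariant $H$-torsor. If $X'$ is good for $G/H$, then $X$ is good for $G$.

\smallskip
(c) Suppose that $X\to X'$ is an equivariant affine bundle, that is, a $G$-equivariant torsor under a $G$-equivariant vector bundle on $X'$. If $X'$ is good for $G$, then so is $X$.

\smallskip
(d) If $m$ is invertible in $k$, every faithful linear representation of $\mu_m$ is good.
\end{lemma}

\begin{proof}
(a) We have $X=G\times^H X'$. Hence $X_0\mapsto X_0\cap X'$ is a bijection from the $G$-invariant open subsets of $X$ to the $H$-invariant open subsets of $X'$. The group $G$ acts freely on $X_0$ if and only if $H$ acts freely on $X_0\cap X'$, and the two quotient sheaves coincide.

(b) If $X'_0\to Z$ is a $G/H$-torsor, with $X_0'$ open in $X'$, then the preimage of $X'_0$ in $X$ is a $G$-torsor over $Z$.

(c) We may assume that $X'$ is a $G$-torsor over a rational variety $Z$. By descent, $X$ is the pullback of an affine bundle $Z_1\to Z$, so $X$ is a $G$-torsor over $Z_1$. The generic fiber of $Z_1\to Z$ is a torsor under a vector group over $k(Z)$, hence an affine space. Thus $Z_1$ is rational.

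(d) Diagonalize the representation over $k$. The locus where no coordinate vanishes is a split torus $T$, on which $\mu_m$ acts by translations as a subgroup. The quotient $T/\mu_m$ is a split torus, hence rational.
\end{proof}

\section{The Noether Problem for $G_2$}\label{sect.g2}

Let $C$ be the split octonion algebra over $k$. We use Zorn's model, in which the diagonal entries of a matrix lie in $k$, the other two lie in $k^3$, and
\[
\begin{pmatrix}\lambda&\mathbf a\\ \mathbf b&\nu\end{pmatrix}
\begin{pmatrix}\lambda'&\mathbf a'\\ \mathbf b'&\nu'\end{pmatrix}
=\begin{pmatrix}
\lambda\lambda'+\mathbf a\cdot\mathbf b' & \lambda\mathbf a'+\nu'\mathbf a-\mathbf b\times\mathbf b'\\
\lambda'\mathbf b+\nu\mathbf b'+\mathbf a\times\mathbf a' & \nu\nu'+\mathbf b\cdot\mathbf a'
\end{pmatrix}.
\]
Let $t\colon C\to k$ be half the trace, and let $C_0=\ker(t)$. The conjugation $u\mapsto\overline u=2t(u)-u$ reverses products. For $x\in C_0$ the square $q(x):=x^2=\lambda^2+\mathbf a\cdot\mathbf b$ is a scalar. Thus $q\simeq 3\bbH\perp\langle 1\rangle$, where $\bbH$ is the hyperbolic plane, and the bilinear form of $q$ is $\frac12(xy+yx)=t(xy)$. Write $L_x$ for left multiplication by $x$. Since $C$ is alternative, we have $L_x^2=q(x)$ for $x\in C_0$, and
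\begin{equation}\label{e.alt}
(uv)w=u(vw)+u(wv)-(uw)v\qquad\text{for all } u,v,w\in C.
\end{equation}

We use the following facts about $G_2=\Aut(C)$; see~\cite[Chapter 2]{SV} and~\cite[\S 25]{KMRT}. It is a smooth connected simple subgroup of $\SO(C_0,q)$, of dimension $14$ and with trivial center. It acts absolutely irreducibly on $C_0$, and its automorphisms over $\kbar$ are inner. By Schur's lemma it follows that
\begin{equation}\label{e.normalizer}
\text{the normalizer of $G_2$ in $\Or(C_0,q)(\kbar)$ is $\pm G_2(\kbar)$.}
\end{equation}

Let $\Sym_m$ be the space of symmetric $m\times m$ matrices. For a triple $x=(x_1,x_2,x_3)\in C_0^3$, let $\beta(x)=(t(x_ix_j))_{i,j}$ be its Gram matrix, and put $\varphi(x)=t(x_1(x_2x_3))$. This defines a $G_2$-invariant morphism
\[ \pi=(\beta,\varphi)\colon C_0^3\longrightarrow \Sym_3\times\bbA^1\simeq\bbA^7. \]
Let $\Omega\subset C_0^3$ be the open set of triples for which
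\begin{equation}\label{e.basis}
1,\quad x_1,\quad x_2,\quad x_3,\quad x_1x_2,\quad x_1x_3,\quad x_2x_3,\quad x_1(x_2x_3)
\end{equation}
is a basis of $C$. It is stable under $G_2$ and under nonzero scalars.

\begin{prop}\label{prop.g2}
(a) The image $U=\pi(\Omega)$ is open in $\Sym_3\times\bbA^1$, and $\pi\colon\Omega\to U$ is a $G_2$-torsor.

\smallskip
(b) Every matrix in $\Sym_3(\kbar)$ is the Gram matrix of a triple in $\Omega(\kbar)$.
\end{prop}

\begin{proof}
(a) Let $R$ be a commutative $k$-algebra, and let $x,x'\in\Omega(R)$ satisfy $\pi(x)=\pi(x')$. We claim that a unique automorphism $g$ of $C_R=C\otimes R$ takes $x$ to $x'$. Uniqueness is clear, since the $x_i$ generate $C_R$.

The operators $L_{x_i}$ make $C_R$ a module over the Clifford algebra of the quadratic form on $R^3$ with matrix $\beta(x)$. Since~\eqref{e.basis} is a basis, this module is free on the generator $1$. The same holds for the $L_{x_i'}$, with the same Clifford algebra. So there is a linear bijection $g\colon C_R\to C_R$ with
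\[ g(1)=1\qquad\text{and}\qquad g(x_iw)=x_i'\,g(w)\quad\text{for all } w\in C_R. \]
It takes the basis~\eqref{e.basis} for $x$ to the one for $x'$. The values of $t$ on this basis are determined by $\pi(x)$. Hence $g$ preserves $t$ and commutes with conjugation.

Let $D$ be the submodule of all $u\in C_R$ such that $g(uw)=g(u)g(w)$ for every $w$. It contains $1$ and the $x_i$. If $u\in D$, then $\overline u\in D$, and conjugating the identity $g(\overline u\,\overline w)=g(\overline u)g(\overline w)$ gives $g(wu)=g(w)g(u)$. Therefore, for $u,v\in D$, two applications of~\eqref{e.alt} give
\[ g((uv)w)=(g(u)g(v))\,g(w)=g(uv)\,g(w). \]
Thus $D$ is a subalgebra, so $D=C_R$ and the claim is proved.

The claim says that $G_2\times\Omega\to\Omega\times_{\bbA^7}\Omega$, $(g,x)\mapsto(gx,x)$, is an isomorphism. In particular the nonempty geometric fibers of $\pi|_\Omega$ are isomorphic to $G_2$, so $d\pi$ has rank $21-14=7$ at every point of $\Omega$. Hence $\pi|_\Omega$ is smooth, and (a) follows.

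\smallskip
(b) Let $x_i=\left(\begin{smallmatrix}0&\mathbf e_i\\0&0\end{smallmatrix}\right)$, where $\mathbf e_1,\mathbf e_2,\mathbf e_3$ is the standard basis of $k^3$. Then
\[ x_ix_j=\begin{pmatrix}0&0\\ \mathbf e_i\times\mathbf e_j&0\end{pmatrix}
\qquad\text{and}\qquad x_1(x_2x_3)=\begin{pmatrix}1&0\\0&0\end{pmatrix}. \]
So this triple lies in $\Omega$, and $(0,\frac12)\in U$. Let $M\in\Sym_3(\kbar)$. Since $U$ is open, $(\lambda^2M,\frac12)=\pi(y)$ for some $\lambda\in\kbar^{\times}$ and $y\in\Omega(\kbar)$. The triple $\lambda^{-1}y$ has Gram matrix $M$.
\end{proof}

\begin{rmk}\label{rmk.g2}
In particular, $BG_2$ is stably rational. The seven invariants above are classical. For the invariant theory of $G_2$ on $C_0^m$, see Schwarz~\cite{Sch2} in characteristic $0$ and Zubkov and Shestakov~\cite{ZS} in odd characteristic; the latter paper also proves that the invariant field is rational. We need the more precise Proposition~\ref{prop.g2} because our Gram matrices will not be in general position.
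\end{rmk}

\section{Spinors in dimensions $7$ and $14$}\label{sect.spinors}

For $d\in\{1,2\}$, put $V=C_0^d$, $S=C^{\otimes d}$ and $K=G_2^d$, and let $s=1^{\otimes d}\in S$. Define a quadratic form $Q$ on $V$, and operators $v^+,v^-\in\End(S)$ for $v\in V$, by
\begin{align*}
Q(x)&=q(x), & x^{\pm}&=L_x &&\text{if } d=1,\\
Q(x,y)&=q(x)-q(y), & (x,y)^{\pm}&=L_x\otimes 1\pm 1\otimes L_y &&\text{if } d=2.
\end{align*}
Then $Q\simeq 3\bbH\perp\langle1\rangle$ or $7\bbH$, so $\Spin(V)=\Spin_{7d}$. Since $v^+v^-=v^-v^+=Q(v)$, the matrices $\left(\begin{smallmatrix}0&v^+\\v^-&0\end{smallmatrix}\right)$ make $S\oplus S$ a module over the Clifford algebra $\Cl(V)$. Its even part acts on the first summand through
\[ \rho\colon\Cl_0(V)\to\End(S),\qquad \rho(v\cdot w)=v^+w^-. \]
Over $\kbar$ the algebra $\Cl_0(V)$ is $\Mat_8$ or $\Mat_{64}\times\Mat_{64}$, while $\dim S=8$ or $64$, respectively. Hence $\rho$ is surjective. Through $\rho$ the group $\Spin(V)$ acts on $S$, and $\SO(V)=\Spin(V)/\{\pm1\}$ acts on $\bbP(S)$.

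The subgroup $K\subset\SO(V)$ also has an obvious linear action on $S$, which fixes $s$ and satisfies $hv^{\pm}h^{-1}=(hv)^{\pm}$. If $\tilde h\in\Spin(V)(\kbar)$ lifts $h\in K(\kbar)$, then conjugation by $h$ and by $\rho(\tilde h)$ agree on the image of $\rho$, so these two operators are proportional. Thus the two actions of $K$ on $\bbP(S)$ coincide.

Finally, we define a subgroup $\mu\subset\SO(V)$. If $d=1$, let $\mu=1$. If $d=2$, let $\mu=\mu_4$ act with weights $1$ and $-1$ on the complementary totally isotropic subspaces $\{(x,x)\}$ and $\{(x,-x)\}$. This action is defined over $k$, and a primitive fourth root of unity $\zeta\in\kbar$ acts by
\begin{equation}\label{e.zeta}
(x,y)\longmapsto(\zeta y,\zeta x).
\end{equation}
So $\mu$ normalizes $K$. Moreover $\mu\cap K=1$, because $-1\notin G_2$.

\begin{prop}\label{prop.orbit}
The $\SO(V)$-orbit of $[s]$ is open in $\bbP(S)$, and the stabilizer of $[s]$ is $N=K\rtimes\mu$.
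\end{prop}

\begin{proof}
The Lie algebra of $\Spin(V)$ is spanned by the elements $v\cdot w-w\cdot v$. Apply them to $s$. If $d=1$, we get all commutators $xx'-x'x$ with $x,x'\in C_0$. These span a nonzero $G_2$-submodule of $C_0$, hence all of $C_0$. If $d=2$, taking each of $v,w$ in one of the two summands of $V$, we get
\[ (xx'-x'x)\otimes 1,\qquad -1\otimes(yy'-y'y),\qquad -2\,x\otimes y \qquad (x,x',y,y'\in C_0). \]
In both cases these vectors span a complement to $ks$ in $S$. So the orbit map $\SO(V)\to\bbP(S)$ is smooth. Hence the orbit is open, and the stabilizer $N$ is smooth of dimension $21-7=14$ or $91-63=28$. Since $K\subset N$ and $\dim K=14d$, the identity component of $N$ is $K$.

In particular every $g\in N(\kbar)$ normalizes $K$. If $d=1$, then~\eqref{e.normalizer} and $\det g=1$ give $g\in K(\kbar)$. If $d=2$, then $g$ permutes the two summands of $V$, as they are non-isomorphic irreducible $K$-modules. After composing $g$ with~\eqref{e.zeta} if necessary, we obtain an element preserving both summands. By~\eqref{e.normalizer} it has the form $(\pm g_1,\pm g_2)$ with $g_1,g_2\in G_2(\kbar)$, and the signs agree because its determinant is $1$. As $-1\in\mu$, this proves $N\subset K\rtimes\mu$. Conversely, $[s]$ is the only fixed point of $K$ in $\bbP(S)$, so it is fixed by $\mu$.
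\end{proof}

\begin{rmk}\label{rmk.spinors}
Proposition~\ref{prop.orbit} is known. For $d=1$ see~\cite[Proposition 4]{Ig}. For $d=2$ see~\cite{Po,SK} in characteristic $0$, and~\cite{Ro}, \cite[Example 21.1]{Ga} and~\cite[\S 8]{GG} in general. The normalizer argument above is that of Rost~\cite{Ro} and Garibaldi~\cite{Ga}. For the relation between $C\otimes C$ and $14$-dimensional quadratic forms and their spinors, see also Allison~\cite{Al} and Abuaf and Manivel~\cite{AM}.
\end{rmk}

\section{The Noether Problem for $\Spin_n$}\label{sect.main}

Let $1\leq n\leq 14$. Write $n=7d-c$ with $d\in\{1,2\}$ and $0\leq c\leq 6$, and put $r=\min(c,3)$. We keep the notation of Section~\ref{sect.spinors} and set $G=\Spin(V)$. Let $b$ be the symmetric bilinear form with $b(v,v)=Q(v)$.

For $0\leq m\leq c$, let $F_m\subset V^m$ be the scheme of linearly independent tuples $(v_1,\dots,v_m)$ such that
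\begin{equation}\label{e.gram}
b(v_i,v_j)=\begin{cases}1&\text{if } i+j=c+1,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem.frames}
(a) Each $F_m$ is a variety, and $F_c\simeq G/\Spin_n$.

\smallskip
(b) For $3<m\leq c$, the projection $F_m\to F_{m-1}$ is an equivariant affine bundle.
\end{lemma}

\begin{proof}
(a) The Gram map $V^m\to\Sym_m$ has surjective differential at every linearly independent tuple, so $F_m$ is smooth. For $m=c$, the form~\eqref{e.gram} is a sum of $\lfloor c/2\rfloor$ hyperbolic planes and, if $c$ is odd, of $\langle 1\rangle$. Since $Q\simeq 3\bbH\perp\langle1\rangle$ or $7\bbH$, there is a tuple $e\in F_c(k)$ whose orthogonal complement is split of dimension $n$. The stabilizer of $e$ in $\SO(V)$ is $\SO_n$, so its stabilizer in $G$ is $\Spin_n$. By Witt's extension theorem, $\Or(V)(\kbar)$ is transitive on $F_m(\kbar)$. Since $n\geq 1$, some reflection fixes $e$, so $G(\kbar)$ is transitive as well. As $G$ is connected, (a) follows.

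\smallskip
(b) Let $E$ be the vector bundle on $F_{m-1}$ spanned by $v_1,\dots,v_{m-1}$, and let $p=c+1-m$. Then $p\leq 3<m$, and $v_p$ is orthogonal to $E$. The conditions on the next vector $w=v_m$ are
\[ b(w,v_i)=\delta_{ip}\quad(i<m),\qquad Q(w)=0. \]
Linear independence is automatic, since $b(w,v_p)=1$ forces $w\notin E$. The linear conditions define a torsor under $E^\perp$. On this torsor $Q(w+\lambda v_p)=Q(w)+2\lambda$, so each coset of the line $\langle v_p\rangle\subset E^\perp$ contains exactly one isotropic vector, namely $w-\frac12Q(w)v_p$. Thus $F_m$ is a torsor under $E^\perp/\langle v_p\rangle$, compatibly with the action of $G$.
\end{proof}

Theorem~\ref{mainthm} is an immediate consequence of the following proposition.

\begin{prop}\label{prop.main}
The representation $W=S\oplus V^{3-r}$ of $\Spin_n\subset G$ is good. In particular, it is generically free and $k(W)^{\Spin_n}$ is purely transcendental over $k$.
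\end{prop}

\begin{proof}
By Lemmas~\ref{lem.good}(a) and~\ref{lem.frames}(a), we must show that $W\times F_c$ is good for $G$. By Lemmas~\ref{lem.good}(c) and~\ref{lem.frames}(b), it is enough to show this for
\[ W\times F_r=S\times Y,\qquad\text{where } Y=F_r\times V^{3-r}\subset V^3. \]
Let $\widetilde N\subset G$ be the preimage of $N$; it is smooth because $G\to\SO(V)$ is \'etale. Let $\ell=ks\setminus\{0\}$. By Proposition~\ref{prop.orbit}, the projection to $\bbP(S)$ maps a dense invariant open subvariety of $S\times Y$ onto $G/\widetilde N$, with fiber $\ell\times Y$ over $[s]$. By Lemma~\ref{lem.good}(a), it remains to prove that
\begin{equation}\label{e.goal}
\text{$\ell\times Y$ is good for $\widetilde N$.}
\end{equation}

Identify $V^3$ with $(C_0^3)^d$ and consider the morphism
\[ \Pi=\pi^{\times d}\colon V^3\longrightarrow(\Sym_3\times\bbA^1)^d. \]
By Proposition~\ref{prop.g2}(a), it restricts to a $K$-torsor $\Omega^d\to U^d$. Note that $\Omega^d$ is $N$-invariant, by~\eqref{e.zeta}. If $d=1$, we use the coordinates $\gamma=\beta$ and $\varphi$ on the target. If $d=2$, we write a point of $V^3$ as $(x,y)$ with $x,y\in C_0^3$, and use the coordinates
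\[ \gamma=\beta(x)-\beta(y),\qquad \varphi(x)-\varphi(y),\qquad \beta(x)+\beta(y),\qquad \varphi(x)+\varphi(y). \]
Since $\beta$ is quadratic and $\varphi$ is cubic, the map~\eqref{e.zeta} multiplies these by $1,\zeta,\zeta^2,\zeta^3$, respectively. So $\Pi$ is $N$-equivariant if $N/K=\mu_4$ acts on these coordinates with weights $0,1,2,3$.

In both cases $\gamma$ is the Gram matrix of the triple in $V^3$. Let $A$ be the affine subspace of the target on which the upper left $r\times r$ block of $\gamma$ is given by~\eqref{e.gram}. The remaining coordinates identify $A$ with a faithful linear representation of $\mu$. The open subset $A_0=A\cap U^d$ is nonempty by Proposition~\ref{prop.g2}(b). Triples in $\Omega^d$ are linearly independent, so the preimage of $A_0$ in $\Omega^d$ is $Y_0=Y\cap\Omega^d$. Thus $Y_0$ is a nonempty, hence dense, open subvariety of $Y$, and $Y_0\to A_0$ is an $N$-equivariant $K$-torsor.

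The group $\widetilde N$ acts on $\ell$ by a character $\chi$ with $\chi(-1)=-1$. Its square is a character of $N$, which is trivial on the semisimple group $K$ and so factors through $\mu$. Letting $\mu$ act on $\bbG_m$ through $\chi^2$, we obtain equivariant morphisms
\[ \ell\times Y_0\longrightarrow\bbG_m\times Y_0\longrightarrow\bbG_m\times A_0,\qquad
(\lambda s,v)\mapsto(\lambda^2,v)\mapsto(\lambda^2,\Pi(v)). \]
The first is a torsor under $\{\pm1\}=\ker(\widetilde N\to N)$, and the second is a torsor under $K=\ker(N\to\mu)$. The variety $\bbG_m\times A_0$ is dense and open in the faithful representation $\bbA^1\times A$ of $\mu$, so it is good by Lemma~\ref{lem.good}(d). Two applications of Lemma~\ref{lem.good}(b) now give~\eqref{e.goal}.
\end{proof}

\begin{rmk}
For $n=11,10,9,8$ the representation $W$ is the restriction of the $64$-dimensional half-spin representation of $\Spin_{14}$. In these four cases the prescribed $3\times3$ Gram matrix has rank $3,2,1,0$, respectively, and the corresponding spaces $A$ are parallel translates of one another in $\bbA^{14}$.
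\end{rmk}

\begin{thebibliography}{KMRT}

\bibitem[AM]{AM} R.~Abuaf and L.~Manivel, \emph{Gradings of Lie algebras, magical spin geometries and matrix factorizations}, Represent. Theory \textbf{25} (2021), 527--542.

\bibitem[Al]{Al} B.~N.~Allison, \emph{Tensor products of composition algebras, Albert forms and some exceptional simple Lie algebras}, Trans. Amer. Math. Soc. \textbf{306} (1988), 667--695.

\bibitem[CTS]{CTS} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, \emph{The rationality problem for fields of invariants under linear algebraic groups (with special regards to the Brauer group)}, in: Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., Mumbai, 2007, 113--186.

\bibitem[Ga]{Ga} S.~Garibaldi, \emph{Cohomological invariants: exceptional groups and spin groups}, Mem. Amer. Math. Soc. \textbf{200} (2009), no.~937.

\bibitem[GG]{GG} S.~Garibaldi and R.~M.~Guralnick, \emph{Spinors and essential dimension}, Compos. Math. \textbf{153} (2017), 535--556.

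\bibitem[Ig]{Ig} J.~Igusa, \emph{A classification of spinors up to dimension twelve}, Amer. J. Math. \textbf{92} (1970), 997--1028.

\bibitem[KMRT]{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost and J.-P.~Tignol, \emph{The book of involutions}, Amer. Math. Soc. Colloq. Publ., vol.~44, 1998.

\bibitem[Ko]{Ko} V.~\`E.~Kordonski{\u\i}, \emph{Stable rationality of the group $\Spin_{10}$}, Russian Math. Surveys \textbf{55} (2000), 178--179.

\bibitem[Me]{Me} A.~S.~Merkurjev, \emph{Rationality problem for classifying spaces of spinor groups}, Proc. Steklov Inst. Math. \textbf{307} (2019), 115--124.

\bibitem[Po]{Po} V.~L.~Popov, \emph{Classification of spinors of dimension fourteen}, Trans. Moscow Math. Soc. (1980), no.~1, 181--232.

\bibitem[RS]{RS} Z.~Reichstein and F.~Scavia, \emph{The Noether Problem for spinor groups of small rank}, arXiv:1906.03278 (2019).

\bibitem[Ro]{Ro} M.~Rost, \emph{On $14$-dimensional quadratic forms, their spinors, and the difference of two octonion algebras} (1994), and \emph{On the Galois cohomology of $\Spin(14)$} (1999, revised 2006), preprints, \url{https://www.math.uni-bielefeld.de/~rost/spin-14.html}.

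\bibitem[SK]{SK} M.~Sato and T.~Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. \textbf{65} (1977), 1--155.

\bibitem[Sch1]{Sch1} G.~W.~Schwarz, \emph{Representations of simple Lie groups with regular rings of invariants}, Invent. Math. \textbf{49} (1978), 167--191.

\bibitem[Sch2]{Sch2} G.~W.~Schwarz, \emph{Invariant theory of $G_2$ and $\Spin_7$}, Comment. Math. Helv. \textbf{63} (1988), 624--663.

\bibitem[SV]{SV} T.~A.~Springer and F.~D.~Veldkamp, \emph{Octonions, Jordan algebras and exceptional groups}, Springer Monographs in Mathematics, Springer, Berlin, 2000.

\bibitem[ZS]{ZS} A.~N.~Zubkov and I.~P.~Shestakov, \emph{Invariants of $G_2$ and $\Spin(7)$ in positive characteristic}, Transform. Groups \textbf{23} (2018), 555--588.

\end{thebibliography}

\end{document}
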